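\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{X_{f,g}}
\newcommand{\Lg}{\bigl|\log|\tau|\bigr|}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Calabi--Yau 3-folds with 89 moduli]{A family of Calabi--Yau 3-folds with 89 moduli and without maximal unipotent monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

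\begin{abstract}
We describe a complete family of simply connected projective Calabi--Yau 3-folds with $h^{1,1}=23$ and $h^{2,1}=89$, and prove that it has no degeneration with maximal unipotent monodromy. To our knowledge, the earlier examples have $h^{2,1}\le 6$. The monodromy group of the family is Zariski dense in the symplectic group.

The 3-folds are birational to Weierstrass fibrations over a log terminal del Pezzo surface, and the obstruction is that this surface has no 2-complement. Their equations have 92 coefficients. We show that this number is optimal: over any log terminal del Pezzo surface, the full Weierstrass family of Calabi--Yau 3-folds has maximal unipotent monodromy if it has more than 92 coefficients.
\end{abstract}

\subjclass[2020]{14J32, 14D07, 14E30, 14J45}
\keywords{Calabi--Yau, maximal unipotent monodromy, elliptic fibrations, complements}
\maketitle

\section{Introduction}

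By a Calabi--Yau 3-fold we mean a smooth complex projective 3-fold $X$ with $K_X\sim0$ and $H^1(\cO_X)=H^2(\cO_X)=0$. A \emph{degeneration} is a smooth projective family of such 3-folds over $T\setminus\{0\}$, where $T$ is a smooth algebraic curve. After a finite base change, the monodromy on $H^3$ around $0$ is unipotent, with logarithm $N$. The degeneration has \emph{maximal unipotent monodromy} if $N^3\neq0$. The usual formulations of mirror symmetry all start from a degeneration of this kind, so one would like to know how large a complete family without one can be.

The first such families were found by Rohde \cite{Ro}; see also \cite{GvG}. They come from automorphisms of order 3 and have $h^{2,1}\le6$. Garbagnati \cite{Ga} used automorphisms of order 4 to obtain five families, with $h^{2,1}\le3$. Related constructions are in \cite{CG,SXZ,YZ}. In these examples an automorphism splits the variation of Hodge structure, and the periods lie in a ball. Cynk and van Straten \cite{CvS} found one-parameter families of a different nature, whose monodromy is Zariski dense by \cite{Ch}. The largest value of $h^{2,1}$ that we know in the literature is Rohde's value 6. Larger balls occur in \cite{YZ} and in \cite{En} (dimensions 9 and 12), but those describe subfamilies which are not complete.

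Here the obstruction lies in the base of an elliptic fibration. Put $w=s^3-t^2$ and consider
\begin{equation}\label{eq:main}
y^2=x^3+f(s,t,w)\,x+g(s,t,w),
\end{equation}
where $f$ is a general polynomial of degree $4$ without the monomial $w^4$, and $g$ is a general polynomial of degree $6$ without the monomials $w^6$ and $tw^5$.

\begin{theorem}\label{thm:main}
The affine 3-fold \eqref{eq:main} is an open subset of a simply connected Calabi--Yau 3-fold $\X$ with the following properties.
\begin{enumerate}
\item $h^{1,1}=23$ and $h^{2,1}=89$, and the $\X$ form a complete family.
\item No degeneration of Calabi--Yau 3-folds deformation equivalent to $\X$ has maximal unipotent monodromy.
\item The monodromy group of the family is Zariski dense in $Sp_{180}$.
\end{enumerate}
\end{theorem}

In particular the Euler number is negative, equal to $-132$. By (3), the Yukawa coupling is not identically zero and the variation of Hodge structure does not split.

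Let $B$ be a del Pezzo surface, by which we always mean a projective klt surface with $-K_B$ ample. The \emph{Weierstrass family over $B$} consists of the 3-folds $y^2=x^3+fx+g$ with $f\in H^0(-4K_B)$ and $g\in H^0(-6K_B)$ general. Its number of coefficients is
$$\nu(B):=h^0(-4K_B)+h^0(-6K_B).$$
A rational 2-form $\vartheta$ on $B$ turns $f$ and $g$ into functions and gives a 3-form $\Omega=\vartheta\wedge dx/y$. We call the Weierstrass family \emph{Calabi--Yau} if, after a dominant base change, it is fibrewise birational to a smooth projective family of Calabi--Yau 3-folds on which $\Omega$ is holomorphic. The family \eqref{eq:main} is the Weierstrass family over a del Pezzo surface $B_*$ with $\nu(B_*)=92$, and it is extremal.

\begin{theorem}\label{thm:sharp}
If the Weierstrass family over a del Pezzo surface $B$ is Calabi--Yau and $\nu(B)>92$, then it has a degeneration with maximal unipotent monodromy.
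\end{theorem}

We do not prove that 89 is the largest possible value of $h^{2,1}$ among all Calabi--Yau 3-folds without maximal unipotent monodromy.

The construction of $\X$ belongs to a known class. The configurations of curves and singular fibres that occur are those of \cite{MoT,HMV}, and general Weierstrass fibrations over $\C^*$-surfaces are surveyed in \cite{MaT}. Our contribution concerns their degenerations. The main tool is a theorem of Figueroa, Filipazzi, Moraga and Peng \cite{FFMP} on Shokurov's complements \cite{Sh}. Theorem \ref{thm:sharp} uses Sen's limit \cite{Sen} and K-stability.

In Section \ref{sec:base} we describe $B_*$. In Section \ref{sec:CY} we construct $\X$ and prove parts (1) and (3) of Theorem \ref{thm:main}. Part (2) is proved in Section \ref{sec:deg}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. The following table compares the family with those of \cite{Ga} and \cite{Ro}.
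$$
\begin{array}{|c|c|c|}\hline
\text{Family}&(h^{1,1},h^{2,1})&\text{Obstruction}\\\hline
\text{\cite{Ga}}&(90,0),(73,1),(61,1),(56,2),(39,3)&\text{automorphism of order 4}\\\hline
\text{\cite{Ro}}&(84-11r,r),\quad 0\le r\le6&\text{automorphism of order 3}\\\hline
\X&(23,89)&\text{no 2-complement on }B_*\\\hline
\end{array}
$$

\section{The surfaces $S$ and $B_*$}\label{sec:base}

We use the terminology of \cite{Ko} for pairs. A \emph{2-complement} of a normal variety $V$ is an effective $\Q$-divisor $D$ such that $(V,D)$ is lc and $2(K_V+D)\sim0$. An lc pair of dimension $n$ has \emph{coregularity zero} if, on a log resolution, $n$ divisors of log discrepancy $0$ meet at a point. This property depends only on the crepant birational class of the pair.

Let $S\subset\PP^3$ be the cubic surface
$$x_0^2x_3=x_1^3-x_0x_2^2 .$$
The plane $x_0=0$ cuts out a triple line $L$, and $S\setminus L=\{(1:s:t:w)\}$ is the affine plane with coordinates $s,t$. We identify $\cO_S(1)$ with $-K_S$ using $\vartheta=ds\wedge dt$.

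\begin{lemma}\label{lem:aut}
The group of projective automorphisms of $S$ has dimension $2$.
\end{lemma}
\begin{proof}
The function $w$ has degree at least 2 on every line of the $(s,t)$-plane, so $L$ is the only line of $S$. The only singular point is $p=(0:0:0:1)$. Hence an automorphism preserves the flag $\langle1\rangle\subset\langle1,s\rangle\subset\langle1,s,t\rangle$. The condition that $w$ is sent into $\langle 1,s,t,w\rangle$ leaves the maps $(s,t)\mapsto(\lambda^2s,\lambda^3t+c)$.
\end{proof}

In the coordinates $u_3=x_2/x_3$, $u_4=x_1/x_3$, $u_6=x_0/x_3$ the equation of $S$ is $u_6(u_6+u_3^2)=u_4^3$, so $p$ is a singularity of type $E_6$. The exceptional locus of the minimal resolution $\widetilde S$ is a chain $H_1,G_1,C,G_2,H_2$ together with a curve $F$ meeting $C$. The strict transform of $u_3=0$ meets $F$. The two branches of $u_4=0$, the first of which is $L$, meet $H_1$ and $H_2$. This determines the orders of vanishing:
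$$
\begin{array}{c|cccccc}
&H_1&G_1&C&G_2&H_2&F\\\hline
u_3&1&2&3&2&1&2\\
u_4&2&3&4&3&2&2\\
u_6&4&5&6&4&2&3
\end{array}
$$
Let $Z_3$ and $Z_4$ be the cycles given by the first two rows, and let $\m=(u_3,u_4,u_6)$. Let $V_4\subset H^0(\cO_S(4))$ be the space of sections lying in $\m$, and $V_6\subset H^0(\cO_S(6))$ the space of sections lying in $(u_3^2,u_4,u_6)$. These are the spaces of the polynomials $f$ and $g$ in \eqref{eq:main}, and
$$\dim V_4=31-1=30,\qquad \dim V_6=64-2=62.$$

\begin{defi}
Let $\widehat S$ be the blow-up of $\widetilde S$ at $C\cap F$, $C\cap G_1$ and $C\cap G_2$, with exceptional curves $R_0$, $R_1$ and $R_2$. Let $B_*$ be obtained from $\widehat S$ by contracting all the curves over $p$ except $R_0$.
\end{defi}

\begin{prop}\label{prop:base}
The surface $B_*$ is a del Pezzo surface with $H^0(-4K_{B_*})=V_4$ and $H^0(-6K_{B_*})=V_6$. It has no 2-complement.
\end{prop}
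\begin{proof}
The two singular points of $B_*$ are cyclic quotient singularities, resolved by the chains $(2,2,3,2,2)$ and $(3)$. So $B_*$ is projective and klt. If $\rho:B_*\to S$ is the contraction, then $K_{B_*}=\rho^*K_S+R_0$. The orders of $u_3,u_4,u_6$ along $R_0$ are $5,6,9$, which gives the two spaces of sections.

We have $-K_{B_*}\cdot R_0=-R_0^2>0$. Outside $R_0$, the system $V_6$ has no base points and separates points. Hence $-K_{B_*}$ is big and positive on every curve, so it is ample.

A 2-complement of $B_*$ would be crepant to $(S,\frac12Q)$, where $Q$ is a quadric section through $p$. But $C$ is crepant over $S$ and $\ord_C(Q)\ge3$, so this pair is not lc.
\end{proof}

\section{The Calabi--Yau 3-folds $\X$}\label{sec:CY}

\subsection{The desingularization and its Hodge numbers}

Call $(f,g)\in V_4\times V_6$ \emph{admissible} if the exceptional parts of the divisors of $f$ and $g$ on $\widetilde S$ are $Z_3$ and $Z_4$. By the table this is a non-empty open condition, and it depends only on $f$ and $g$ modulo $\m^3$.

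\begin{prop}\label{prop:hodge}
For general $(f,g)$, the 3-fold \eqref{eq:main} is an open subset of a simply connected Calabi--Yau 3-fold $\X$ with $h^{1,1}=23$ and $h^{2,1}=89$.
\end{prop}
\begin{proof}
\emph{Step 1: the discriminant.} Let $(f,g)$ be admissible. Intersecting $Z_3$ and $Z_4$ with the exceptional curves of $\widetilde S$, we see that the strict transform of $f=0$ meets them in one point, on $F$. The strict transform of $g=0$ meets them in two points, one on each $H_i$.

The function $f^3/g^2$ has degree one on $G_i$, with its zero on $C$ and its pole on $H_i$. Therefore $4f^3+27g^2$ has exceptional part $Z=(3,6,8,6,3,4)$, in the order of the table. The rest of its divisor is a curve $\Delta$ which meets the exceptional locus transversally in two points, one on each $G_i$.

For general $(f,g)$, Bertini's theorem shows that the Weierstrass fibration over $S\setminus\{p\}$ has smooth total space, and that $f=0$ and $g=0$ are transversal there. So $\Delta$ is smooth except for ordinary cusps at $f=g=0$. If $\ell$ is the hyperplane class, the number of cusps is
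$$(4\ell-Z_3)(6\ell-Z_4)=72-2=70.$$
Since $(K+\Delta)\Delta=(11\ell-Z)(12\ell-Z)=396-12=384$, the Euler number of $\Delta$ is $-384+2\cdot70=-244$.

\emph{Step 2: a model with quotient singularities.} On $\widehat S$ the curves $C,G_1,G_2$ are disjoint. Let $\mathcal S$ be the orbifold (root stack) over $\widehat S$ of order 3 along $C$ and of order 2 along $G_1$ and $G_2$. As sections of $-4K_{\mathcal S}$ and $-6K_{\mathcal S}$, the coefficients have the following orders in the orbifold charts:
$$
\begin{array}{c|cccccc}
&C&G_i&H_i&F&R_0&R_1,R_2\\\hline
f&1&0&1&2&1&1\\
g&0&0&2&2&0&1
\end{array}
$$
They define a Weierstrass fibration $\cW\to\mathcal S$ whose dualizing sheaf is generated by $\Omega$. Let $W$ be its coarse space. It is projective, because a multiple of the zero section is Cartier and ample over $\widehat S$.

Let $z$ be a local equation of the curve under consideration. By Step 1, the local equations of $\cW$ are
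$$
\begin{array}{lll}
\text{along }R_1,R_2:&y^2=x^3+z(f'x+g'),&g'\text{ a unit};\\
\text{along }H_i:&y^2=x^3+zf'x+z^2g',&f'\text{ a unit};\\
\text{along }F:&y^2=x^3+z^2(f'x+g'),&g'\text{ a unit}.
\end{array}
$$
At all other points over $p$ the discriminant is a unit or has a simple zero. Thus $\cW$ is smooth except for a locally trivial curve of $A_1$ singularities over each $H_i$ and one of $A_2$ singularities over $F$.

A stabilizer which multiplies the orbifold coordinate $\zeta$ by $\epsilon$ acts by $(x,y)\mapsto(\epsilon^2x,\epsilon^3y)$. It preserves $\Omega$ and its fixed locus consists of curves.
\begin{itemize}
\item Over $C$ they are the zero section and the curve $x=0$, $y^2=g$. The latter is the double cover of $C$ branched at $C\cap R_1$ and $C\cap R_2$. They give two smooth rational curves of $A_2$ singularities of $W$.
\item Over $G_i$ they are the zero section and the trisection $y=0$. The latter is irreducible, since it is smooth and totally ramified over $G_i\cap R_i$. They give two curves of $A_1$ singularities of $W$.
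\end{itemize}
Singular curves meet only at one point over each $G_i\cap H_i$. There the Morse lemma puts $\cW$ in the form $y^2=uv$, with the involution $(\zeta,y)\mapsto(-\zeta,-y)$. So $W$ has equation $Y^2=uvz$, where $Y=\zeta y$ and $z=\zeta^2$. The $z$-axis lies over $H_i$, and the other two axes are branches of the trisection.

\emph{Step 3: the resolution.} Blow up the singular curves over $H_1$ and $H_2$. Above $Y^2=uvz$ the singular charts are $Y'^2=v'z$ and $Y'^2=u'z$. The singular locus is now a disjoint union of smooth curves of $A_1$ or $A_2$ singularities, and blowing it up gives a smooth projective 3-fold $X=\X$. These blow-ups are crepant, so $K_X\sim0$.

Each of the six $A_1$ curves gives one exceptional divisor. Each of the three $A_2$ curves is simply connected and gives two. So there are 12 exceptional divisors. The fibre of $X\to W$ has Euler number 2 over an $A_1$ point, 3 over an $A_2$ point, and 4 over the origin of $Y^2=uvz$.

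\emph{Step 4: the number $h^{1,1}$.} Let $U\subset\C^4$ be the 3-fold \eqref{eq:main}. It is a general member of the linear system spanned by $y^2-x^3$, $xV_4$ and $V_6$. This system contains $1,s,t,x$, so it defines a morphism from $\C^4$ to a projective space with finite fibres. For such a morphism from a smooth $n$-fold, the inclusion of the preimage of a general hyperplane is an isomorphism on $\pi_i$ for $i<n-1$ \cite[II.1.2]{GM}. Hence $U$ is 2-connected.

It follows that $X$ is simply connected and that $H^2(X,\Z)$ is freely generated by the components of $X\setminus U$. In particular $X$ is Calabi--Yau. These components are the zero section, the 12 exceptional divisors, and one further divisor over each of the ten curves $L,C,F,G_i,H_i,R_j$. So $h^{1,1}=23$.

\emph{Step 5: the number $h^{2,1}$.} The part of $X$ over $S\setminus\{p\}$ has Euler number $(-244-2)+70=-176$. Over $p$ we stratify the exceptional locus of $\widehat S$. The curve $C\setminus(R_1\cup R_2)$ and each $R_j$ minus its two crossing points are copies of $\C^*$ with fibres of constant Euler number, so they contribute $0$. Over the other strata the fibre of $W$ is homeomorphic to $\PP^1$, and Step 3 gives
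$$
\begin{array}{c|ccccccc}
\text{stratum}&F&C\cap R_i&G_i\cap R_i&G_i\cap\Delta&G_i\cap H_i&\text{rest of }G_i&\text{rest of }H_i\\\hline
e(\text{stratum})&2&1&1&1&1&-1&1\\
e(\text{fibre of }X)&4&6&4&5&6&6&3
\end{array}
$$
for $i=1,2$. The total is $8+2(6+4+5+6-6+3)=44$. Hence $e(X)=-132$ and $h^{2,1}=23+66=89$.
\end{proof}

\subsection{The deformations and the monodromy group}

Near the fibre over $p$, Steps 2 and 3 work simultaneously for all admissible pairs. We obtain a smooth projective family over a dense open subset $\cP\subset V_4\times V_6$.

\begin{prop}\label{prop:complete}
The Kodaira--Spencer map is surjective at a general point of $\cP$.
\end{prop}
\begin{proof}
The Kuranishi space of a Calabi--Yau 3-fold is smooth of dimension $h^{2,1}$. Since $\dim\cP=92$, it suffices to show that a general fibre of the local classifying map has dimension at most 3.

The family is trivial along such a fibre. The resulting isomorphisms $\X\simeq X_{f',g'}$ preserve the class of the pull-back of $\cO_S(1)$ and the class of the zero section. The zero section is the only effective divisor in its class. So they induce a projective automorphism $\varphi$ of $S$ and an isomorphism of the generic fibres as elliptic curves.

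Thus $(f',g')=(\lambda^4\varphi^*f,\lambda^6\varphi^*g)$ for a rational function $\lambda$. This function is constant, because $f$ and $f'$ have reduced divisors. By Lemma \ref{lem:aut} the fibre has dimension at most 3.
\end{proof}

\begin{prop}\label{prop:dense}
The monodromy group of the family is Zariski dense in $Sp_{180}$.
\end{prop}
\begin{proof}
We first find a transvection. Fix a general $f$ and a general point $q\in S\setminus L$. Prescribe the 1-jet of $g$ at $q$ so that \eqref{eq:main} has a singular point over $q$. This is independent of the class of $g$ modulo $\m^3$. The sextics in $\m^3$ vanishing twice at $q$ have no other base points and have arbitrary quadratic part at $q$. By Bertini's theorem we get an admissible pair for which $\X$ has one node and no other singularity.

In the smoothing $(f,g+\tau)$, the period of $\Omega$ on the vanishing cycle is $c\tau+O(\tau^2)$ with $c\ne0$. So this cycle is non-zero in rational homology, and the monodromy is a non-trivial transvection.

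Pass to a finite cover of $\cP$ on which the Zariski closure $G$ of the monodromy group is connected. By \cite{De}, $H^3(X,\C)$ is a direct sum of irreducible local systems which are complex subvariations of Hodge structure. The summand $V$ containing $H^{3,0}$ contains $H^{2,1}$, by Proposition \ref{prop:complete}. Hence $H^3=V$ or $H^3=V\oplus\overline V$.

In the second case $\gamma-1$ has even rank for every monodromy element $\gamma$, which is false for a transvection. So $G$ is a connected irreducible subgroup of $Sp_{180}$ containing a transvection. Such a subgroup is the whole symplectic group, by the Kazhdan--Margulis theorem \cite[Chapter 1]{Ka}.
\end{proof}

\section{Degenerations of the family}\label{sec:deg}

\subsection{The growth of the volume}

Put $\Vol=\int|\Omega|^2$. Consider a degeneration with local parameter $\tau$ and an algebraic family of non-zero holomorphic 3-forms. Schmid's norm estimates \cite{Sc} give
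\begin{equation}\label{eq:schmid}
\Vol(\tau)\asymp|\tau|^{2a'}\Lg^k,\qquad 0\le k\le3,
\end{equation}
where $3+k$ is the weight of the line $F^3$ in the limit mixed Hodge structure. The part of weight 6 is of type $(3,3)$, so $k=3$ if and only if $N^3\ne0$.

Let $B$ be a del Pezzo surface whose Weierstrass family is Calabi--Yau. Let $(f_\tau,g_\tau)$, $\tau\in T\setminus\{0\}$, be a degeneration in this family. We may shrink $T$ and make finite base changes. By semistable reduction, choose a log resolution $Y\to B\times T$ with the following properties:
\begin{itemize}
\item the fibre $Y_0$ is reduced;
\item $(f^3:g^2)$ is a morphism $Y\to\PP^1$;
\item $Y_0$, the exceptional divisors, and the divisors of $\vartheta\wedge d\tau$ and of the non-zero functions among $f$, $g$, $4f^3+27g^2$ lie in one simple normal crossing divisor.
\end{itemize}
For general $\lambda\in\C$ put
$$\Delta_Y=-\dv\Bigl(\vartheta\wedge\frac{d\tau}{\tau}\Bigr)+\frac1{12}\dv(f^3+\lambda g^2)+aY_0,$$
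where $a\in\Q$ is chosen so that the largest coefficient of a component of $Y_0$ is 1. Then $K_Y+\Delta_Y\sim_\Q0$. Let $d+1$ be the largest number of components of $Y_0$ with coefficient 1 that have a common point. Thus $0\le d\le2$.

The next lemma is a computation of the kind made in \cite{BJ}.

\begin{lemma}\label{lem:vol}
The horizontal coefficients of $\Delta_Y$ are less than $1$, and
$$|\tau|^{2a}\Lg^d\ \lesssim\ \Vol(\tau)\ \lesssim\ |\tau|^{2a}\Lg^{d+1}.$$
In particular, if $N^3\neq0$ then $d=2$.
\end{lemma}
\begin{proof}
Write the period lattice of $dx/y$ as $\omega(\Z+\Z\xi)$, with $\xi$ in the standard fundamental domain. Then $|\omega|^{-12}\asymp|f|^3+|g|^2$ and $\operatorname{Im}\xi\asymp\log(2+|j|)$, with absolute constants. Hence
\begin{equation}\label{eq:vol}
\Vol\asymp\int_B\frac{\log(2+|j|)}{(|f|^3+|g|^2)^{1/6}}\,|\vartheta|^2 .
\end{equation}

We have $\Delta_Y=\Phi+\frac1{12}M$, where $M$ is a general fibre of $(f^3:g^2)$, possibly empty, and $\Phi$ is supported on the normal crossing divisor. Take a chart with $\tau=z_1\cdots z_r$, and let $c_i$ be the coefficient of $z_i=0$ in $\Phi$. Up to a bounded factor with bounded inverse, the measure in \eqref{eq:vol} is $\log(2+|j|)$ times
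$$|\tau|^{2a}\prod_{i\le r}|z_i|^{2(1-c_i)}\prod_{2\le i\le r}\Bigl|\frac{dz_i}{z_i}\Bigr|^2\prod_{i>r}\frac{|dz_i|^2}{|z_i|^{2c_i}} .$$
Since $\Vol(\tau)$ is finite, $c_i<1$ for $i>r$.

In the variables $-\log|z_i|$, $i\le r$, the domain is a simplex of size $\Lg$. The density decays exponentially in the variables with $c_i<1$. So the integrals of the displayed measures add up to $\asymp|\tau|^{2a}\Lg^d$.

Finally $1\lesssim\log(2+|j|)\lesssim\Lg+\sum_{i>r}\bigl|\log|z_i|\bigr|$, and the last terms do not affect integrability. This proves the bounds. The last claim follows by comparison with \eqref{eq:schmid}.
\end{proof}

\subsection{The obstruction}

We use the following theorem.

\begin{theorem}[\cite{FFMP}]\label{thm:ffmp}
Let $(V,v)$ be a klt singularity of absolute coregularity zero. That is, assume there is an effective $\Q$-divisor $\Gamma$ such that $(V,\Gamma)$ is lc, $v$ is an lc centre, and on a log resolution $\dim V$ divisors of log discrepancy $0$ meet at a point over $v$. Then a neighbourhood of $v$ has a 2-complement.
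\end{theorem}

\begin{prop}\label{prop:obstruction}
If a degeneration in the Weierstrass family over a del Pezzo surface $B$ has maximal unipotent monodromy, then $B$ has a 2-complement.
\end{prop}
\begin{proof}
By Lemma \ref{lem:vol}, all coefficients of $\Delta_Y$ are at most 1, and three components of $Y_0$ with coefficient 1 meet.

\emph{Step 1: a Fano model over $T$.} Let $\Theta$ be the horizontal part of $\Delta_Y$, with the coefficients of all horizontal divisors exceptional over $B\times T$ raised to $1-\varepsilon$, for a small rational $\varepsilon>0$. It is effective because $f^3+\lambda g^2$ is a section of $-12K_B$. It is big over $T$, and $(Y,\Theta)$ is klt. Moreover
$$K_Y+\Theta\sim_\Q E:=\Theta+Y_0-\Delta_Y\ge0 .$$
The horizontal components of $E$ are exactly the horizontal exceptional divisors, and $E$ omits a component of $Y_0$. So the direct image of $\cO_Y(nE)$ on $T$ is $\cO_T$ for all sufficiently divisible $n$.

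By \cite{BCHM}, $(Y,\Theta)$ has a good minimal model $(Y',\Theta')$ over $T$, and by the previous sentence the divisors it contracts are the components of $E$. The general fibre of $Y'$ is therefore $B$, and $(Y',\Theta'+Y_0')$ is crepant to $(Y,\Delta_Y)$.

The pair $(Y',\Theta')$ is klt, with $K_{Y'}+\Theta'\sim_\Q0$ and $\Theta'$ big over $T$. By \cite{BCHM} again, $Y'$ has an anticanonical model $\pi:\cB\to T$. Then $\cB$ is klt, $-K_\cB$ is $\pi$-ample, and the general fibre is $B$. If $\Gamma$ is the image of $\Theta'+Y_0'$, then $(\cB,\Gamma)$ is lc, $K_\cB+\Gamma\sim_\Q0$, and the pair has coregularity zero over $0\in T$.

\emph{Step 2: the cone.} Choose $m\ge3$ with $mK_\cB$ Cartier, and let
$$V=\operatorname{Spec}_T\bigoplus_{i\ge0}\pi_*\cO_\cB(-imK_\cB).$$
It is obtained from the total space $\widetilde V$ of $mK_\cB$ by contracting the zero section $\Sigma\simeq\cB$ onto a copy of $T$. We have $K_{\widetilde V}+(1-\frac1m)\Sigma\sim_\Q0$. So $V$ is klt and $\Sigma$ has log discrepancy $1/m$.

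Let $v$ be the vertex over $0$. The sum of $\Sigma$ and the pull-back of $\Gamma$ is an lc boundary on $\widetilde V$, crepant over $V$. On a log resolution, four divisors of log discrepancy $0$ meet over $v$. By Theorem \ref{thm:ffmp} there is a 2-complement $D$ near $v$.

The log discrepancy of $\Sigma$ for $(V,D)$ lies in $\frac12\Z\cap[0,\frac1m]$, so it is $0$. Adjunction to $\Sigma$, followed by restriction to a general fibre of $\pi$, gives a 2-complement of $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Parts (1) and (3) are Propositions \ref{prop:hodge}, \ref{prop:complete} and \ref{prop:dense}. By Propositions \ref{prop:base} and \ref{prop:obstruction}, no algebraic curve in $\cP$ gives a degeneration with $N^3\ne0$. It remains to reduce an arbitrary degeneration in the deformation class to this case.

Let $\cH$ be a connected component of the open subset of a Hilbert scheme which parametrizes Calabi--Yau 3-folds embedded by complete linear systems. Their deformations are unobstructed, and line bundles and their sections extend. So $\cH$ is smooth, and its local maps to the Kuranishi spaces are submersions.

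Call $\cH$ \emph{good} if some irreducible component of the scheme of isomorphisms between the families over $\cP$ and over $\cH$ dominates $\cH$. This scheme has countably many components. Hence $\cH$ is good if and only if some non-empty Euclidean open subset of $\cH$ consists of 3-folds $\X$, and in that case a dense open subset does.

This criterion can be read on an arbitrarily small Kuranishi space of any member of $\cH$. By openness of versality, goodness is independent of the embedding and is locally constant in families. By Proposition \ref{prop:complete}, every $\cH$ in the deformation class of $\X$ is good.

A degeneration in this class gives, after shrinking $T$, a map $T\to\overline\cH$ to a normal crossing compactification of a good $\cH$. Its monodromy is determined by the image of $0$ and by the orders of contact with the boundary components there. Using polynomial arcs in \'etale coordinates, we find an algebraic curve through the same point, with the same orders of contact, which meets any prescribed dense Zariski open subset of $\cH$.

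Since $\cH$ is good, we can choose this curve so that, after a finite base change, its family is pulled back from $\cP$. The base change multiplies $N$ by a positive integer. Hence $N^3=0$. \qed

\section{Weierstrass families over other del Pezzo surfaces}\label{sec:sharp}

In this section $B$ is a del Pezzo surface whose Weierstrass family is Calabi--Yau. Theorem \ref{thm:sharp} follows from the two propositions below.

\begin{prop}\label{prop:sen}
If $B$ has a 2-complement of coregularity zero, then the Weierstrass family has a degeneration with maximal unipotent monodromy.
\end{prop}
\begin{proof}
Let the complement be $\frac12\dv(b)$, with $b\in H^0(-2K_B)$. Following \cite{Sen}, take
$$f_\tau=-3b^2+\tau f_1,\qquad g_\tau=2b^3+\tau g_1$$
with $f_1,g_1$ general. At $\tau=0$ the section $f^3+\lambda g^2$ is a non-zero multiple of $b^6$. By inversion of adjunction \cite{Kw} we have $a=0$ in Lemma \ref{lem:vol}, so $\Vol(\tau)\lesssim\Lg^3$.

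On a log resolution of the pair there is a chart where $\vartheta^2/b$ is a unit times $(dz_1\wedge dz_2/z_1z_2)^2$. In this chart $f_1/b^2$ and $g_1/b^3$ have poles only along $z_1z_2=0$. For small $\varepsilon$ and $c$, on the region $|\tau|^\varepsilon\le|z_1|,|z_2|\le c$ we have
$$f_\tau=-3b^2(1+O(|\tau|^{1/2})),\qquad g_\tau=2b^3(1+O(|\tau|^{1/2})).$$
So $|j|\gtrsim|\tau|^{-1/2}$ there, and \eqref{eq:vol} gives $\Vol(\tau)\gtrsim\Lg^3$. Thus $k=3$ in \eqref{eq:schmid}.
\end{proof}

For a prime divisor $E$ over $B$, let $A(E)$ be its log discrepancy. Let $\theta(E)$ be the pseudoeffective threshold of $-K_B$ along $E$, and put
$$\mu(E)=\frac1{K_B^2}\int_0^\infty\operatorname{vol}(-K_B-xE)\,dx .$$
We need three facts from K-stability; see \cite{LX,Fu,BX,Liu} and the book \cite{Xu}.
\begin{itemize}
\item[(K1)] $\theta(E)/3\le\mu(E)\le2\theta(E)/3$.
\item[(K2)] If $B$ is K-stable, then $A(E)>\mu(E)$ for every $E$. Consequently $K_B^2<9/r$ if $B$ has a quotient singularity whose local fundamental group has order $r$.
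\item[(K3)] If $B$ is not K-stable, some $E$ with $A(E)\le\mu(E)$ induces a special test configuration $\cB\to\mathbb A^1$. Its central fibre $B_0$ is a del Pezzo surface with a faithful $\C^*$-action. The space $H^0(-nK_{B_0})$ is the graded space of $H^0(-nK_B)$ for $\ord_E$, with weights $\ord_E-nA(E)$.
\end{itemize}

\begin{prop}
If $\nu(B)>92$, then $B$ has a 2-complement of coregularity zero.
\end{prop}
\begin{proof}
We assume that there is no such complement and show that $\nu=\nu(B)\le92$.

\emph{Step 1: $B$ is Gorenstein.} Here $\nu=2+31K_B^2$. If $K_B^2\ge3$, then $-K_B$ is very ample and the embedded surface is not covered by lines. A general tangent hyperplane section is then a nodal curve in the smooth locus, so it is a complement of coregularity zero. Hence $K_B^2\le2$ and $\nu\le64$. From now on $B$ is not Gorenstein.

\emph{Step 2: $B$ is K-stable.} Let $r\ge3$ be the largest order of a local fundamental group, so that $K_B^2<9/r$.

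Put $h=h^0(-nK_B)$. If $|-nK_B|$ maps $B$ onto a surface, that surface has degree at least $h-2$, so $h\le n^2K_B^2+2$. If it maps $B$ onto a curve, some member contains a curve $E$ with multiplicity $h-1$. Then (K1) and (K2) give $h-1<3n$. For $r\ge6$ it follows that $\nu\le26+56=82$.

For $r\le5$ the singularities which are not Du Val are $\frac13(1,1)$, $\frac14(1,1)$, $\frac15(1,1)$ and $\frac15(1,2)$. Let their numbers be $k_3,k_4,k_5,k_5'$. Riemann--Roch on the minimal resolution and Kawamata--Viehweg vanishing give
$$\nu=2+31K_B^2-\tfrac13k_3+\tfrac15k_5-\tfrac25k_5',\qquad 0\le h^0(-2K_B)=1+3K_B^2-\tfrac25k_5-\tfrac15k_5'.$$
If $r=4$ or $5$, then $K_B^2<9/4$ and $k_5<20$, so $\nu<76$. If $r=3$, then $K_B^2\in\frac13\Z$, so $K_B^2\le8/3$ and $\nu<85$.

\emph{Step 3: the surface $B_0$.} From now on $B$ is not K-stable, and $E$ and $B_0$ are as in (K3). We recall the description of the weight spaces of a $\C^*$-surface (cf.\ \cite{PS}).

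The function field of $B_0$ is $\C(\PP^1)(z)$, with $z$ of weight one. A rational section of $-nK_{B_0}$ of weight $j$ has the form $z^j\xi\otimes(z\partial_z)^n$, where $\xi$ is a rational section of $-nK_{\PP^1}$. A pointwise fixed curve of $B_0$ imposes the condition $j\le n$ or the condition $j\ge-n$.

Every other invariant prime divisor $D$ lies over a point $P\in\PP^1$, and every $P$ occurs. Let $m_D\ge1$ and $q_D$ be the orders along $D$ of a local parameter at $P$ and of $z$. They are coprime, and $D$ imposes the condition
\begin{equation}\label{eq:cond}
\ord_P(\xi)\ge-\frac{q_Dj+n(1-m_D)}{m_D}.
\end{equation}
Over each $P$ choose one $D$ with $m_D$ maximal, and call its invariants $m_P,q_P$. Put
$$\delta=2-\sum_P\Bigl(1-\frac1{m_P}\Bigr),\qquad\sigma=\sum_P\frac{q_P}{m_P}.$$
The part of weight $j$ in $H^0(-nK_{B_0})$ consists of sections of a line bundle on $\PP^1$ of degree
\begin{equation}\label{eq:deg}
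2n+\sum_P\Bigl\lfloor\frac{q_Pj+n(1-m_P)}{m_P}\Bigr\rfloor\ \le\ n\delta+\sigma j .
\end{equation}
Since $B_0$ is klt, weights of both signs occur. The asymptotic dimension of the weight spaces is a concave function of $j/n$ on its support, with value $\delta$ at $0$. Hence $\delta>0$.

Suppose that at most two $m_P$ exceed 1, or that they are $(2,2,m)$. Take $n=2$, $j=0$, and $\xi$ with zeros of orders $(2,2)$, respectively $(1,1,2)$, including these points. This gives a 2-complement of $B_0$ of coregularity zero, as one sees on the birational model $\PP^1\times\PP^1$.

Lift this section to an invariant section of $-2K_{\cB/\mathbb A^1}$, and let $b$ be its restriction to the fibre $B$. The sum of $B_0$ and half the divisor of the lift is an lc boundary on $\cB$, by inversion of adjunction. It has coregularity zero, by adjunction on a dlt modification. This pair is crepant to $(B,\frac12\dv b)\times(\mathbb A^1,0)$, because both are defined by the same rational bicanonical form. So $\frac12\dv b$ is a 2-complement of coregularity zero, contrary to our assumption.

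Thus the $m_P>1$ are $(2,3,m_3)$ with $m_3=3,4,5$, and correspondingly $\delta=\frac16,\frac1{12},\frac1{30}$. The number $\sigma/\delta$ is an integer prime to $2$, $6$, $30$ respectively.

\emph{Step 4: the case $\sigma<0$.} Put $l=\delta/|\sigma|\le1$. By \eqref{eq:deg} all weights satisfy $j\le nl$, so $\theta(E)-A(E)\le l$. As $A(E)\le\mu(E)\le\frac23\theta(E)$, we get $A(E)\le2l$. Hence
$$h^0(-nK_B)\le\sum_{-2nl\le j\le nl}(1+n\delta+\sigma j)\le(3n+1)+\tfrac34n^2+\tfrac12n,$$
and $\nu\le27+49=76$.

\emph{Step 5: the case $\sigma>0$.} The integral \eqref{eq:vol} is finite for general $(f,g)$, so $\ord_Ef<4A(E)$ or $\ord_Eg<6A(E)$. Thus some weight $j<0$ occurs for $n=4$ or $n=6$, and $|j|\sigma\le n\delta$.

We claim that $\sigma=\delta$. Otherwise $\sigma\ge3\delta$, and $(n,j)$ is $(4,-1)$, $(6,-1)$ or $(6,-2)$. The right side of \eqref{eq:deg} is then at most $\frac16$, $\frac12$, $0$ respectively. But rounding down at the points with $m_P=2$ and $m_P=3$ loses at least $\frac12$, $\frac56$, $\frac13$ respectively. The degree would be negative, which proves the claim.

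From $\sigma=\delta$ we get $q_P\equiv1\pmod{m_P}$ for all $P$. With $k=n+j$, the weight space vanishes for $k<0$, and for $k\ge0$ it has dimension at most
$$d_k=1+\lfloor k/2\rfloor+\lfloor k/3\rfloor+\lfloor k/m_3\rfloor-k .$$
The space $H^0(-nK_{B_0})$ has finite dimension. So either a fixed curve imposes $k\le2n$, or there is a divisor $D$ over some $P$ with $q_D/m_D<q_P/m_P$.

In the second case $m_D\le m_P$ implies that $q_D/m_D$ is at most the integer $(q_P-1)/m_P$. So \eqref{eq:cond} gives
\begin{equation}\label{eq:extra}
\ord_P(\xi)\ge-\frac{q_P-1}{m_P}\,j
\end{equation}
for $j\ge0$. For $j<0$ the same inequality follows from the divisor chosen over $P$. Taking degrees, we find $k\le n/(1/m_P-\delta)$.

Hence $k\le6n$ in all cases. If $m_3=4$ or $5$, then
$$\nu\le\sum_{k=0}^{24}d_k+\sum_{k=0}^{36}d_k\le27+58=85 .$$
If $m_3=3$, then $k\le3n$ unless \eqref{eq:extra} holds at a point with $m_P=3$. When $k\le3n$ we get $\nu\le15+31=46$.

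\emph{Step 6: comparison with the cubic $S$.} The remaining case is $m_3=3$, with \eqref{eq:extra} at a point where $m_P=3$. The cubic $S$ is a $\C^*$-surface with $z=s/t$ and quotient coordinate $t^2/s^3$. It has no fixed curve. The curves $t=0$, $s=0$, $L$ and $w=0$ have invariants
$$(m_D,q_D)=(2,-1),\ (3,1),\ (3,1),\ (1,0),$$
and the last two lie over the same point. All its other invariant curves have invariants $(1,0)$.

After a change of coordinate on $\PP^1$ and multiplication of $z$ by a function on $\PP^1$, these curves impose exactly the conditions found in Step 5. So there is a birational identification under which
$$H^0(-nK_{B_0})\subset H^0(-nK_S)\quad\text{for all }n .$$
The anticanonical ring of $S$ is generated in degree one. If equality holds for $n=1$, then $B_0\simeq S$ and $B$ is Gorenstein, which we have excluded.

Otherwise some prime divisor $D\subset B_0$ has discrepancy $e\ge1$ over $S$. Its centre on $S$ is a point, with maximal ideal $\mathfrak n$. The local equation on $S$ of every section of $-nK_{B_0}$ has order at least $ne$ along $D$.

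If the centre is a smooth point, then $2\ord_D(\mathfrak n)\le e+1$. If it is $p$, take a general $u\in\m$. By the table in Section \ref{sec:base}, $(S,\frac13\dv u)$ is lc near $p$, and $C$ is its only divisor of log discrepancy $0$. So $\ord_D(\mathfrak n)<3(e+1)$.

In both cases $\ord_D(\mathfrak n)<6e$. Hence $D$ imposes at least one condition on the sections of $\cO_S(4)$ and at least two on those of $\cO_S(6)$. Therefore $\nu\le30+62=92$.
\end{proof}

\end{document}
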